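\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem*{reclaim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand\Class[1]{\mathrm{#1}}
\newcommand\Lang[1]{\text{\normalfont\textsc{#1}}}
\newcommand\B{\mathbb B}
\DeclareMathOperator{\vars}{vars}

\title{A Short Proof of the Trichotomy for the\\ Satisfaction Probabilities of \textit{k}-CNF Formulas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  Fix a clause size~$k$ and a real number $p\in[0,1]$. Tantau's
  Spectral Trichotomy Theorem says how hard it is to decide whether a
  random assignment satisfies a given $k\Lang{cnf}$ formula with
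  probability greater than~$p$: The problem is $\Class{NP}$-complete,
  $\Class{NL}$-complete, or in $\Class{AC}^0$, depending on how short
  a clause can be in an irredundant formula of probability
  exactly~$p$. The original proof passes through well-orderings,
  sunflowers, kernels, and backdoor sets. We prove the full theorem in
  about two pages without these tools. A single induction on~$k$,
  using the Bolzano--Weierstrass theorem, shows that a probability of
  at least~$p$ is always certified by boundedly many variables. To
  tell whether $p$ is exceeded, it then suffices to count the
  assignments to these variables that leave a satisfiable formula with
  short clauses. As an application, we show that for rational~$p$ it
  is decidable which case of the trichotomy holds.
\end{abstract}

\section{Introduction}

Take a formula $\psi$ in conjunctive normal form, say
$(a\lor b)\land(\neg b\lor c)$, and add a new variable~$x$ to every
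clause, obtaining $\phi=(x\lor a\lor b)\land(x\lor\neg b\lor c)$. The
probability $\Pr[\phi]$ that a uniformly random assignment
satisfies~$\phi$ is $\frac12+\frac12\Pr[\psi]$. To see that it is
\emph{at least}~$\frac12$, we need only look at the variable~$x$. To
see whether it is \emph{more than}~$\frac12$, we must find out whether
$\psi$ is satisfiable. The second question is therefore
$\Class{NL}$-hard for $\Lang{3cnf}$ formulas~$\phi$ and
$\Class{NP}$-hard for $\Lang{4cnf}$ formulas.

One might expect it to be much harder, since it asks about the number
of satisfying assignments. Akmal and Williams~\cite{AW} discovered
that it is not, and Tantau~\cite{Tantau} went on to determine its
complexity for every clause size and every threshold. His theorem
says, in effect, that the example shows the only source of hardness.
In the present paper we prove the theorem directly, by showing that
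the two observations about the example carry over to all formulas.

\paragraph{Notations and Terminology.}
Our conventions are those of~\cite{Tantau}. A \emph{clause} is a
finite set of literals, no two of them complementary, and a
\emph{formula} is a finite set of clauses. The empty clause is false
and the empty formula~$\emptyset$ is true. We write $\vars(\phi)$ for
the set of variables of~$\phi$ and $\phi\equiv\psi$ for logical
equivalence. The formulas whose clauses have size at most~$k$ form the
set $k\Lang{cnfs}$, the satisfiable ones among them form
$k\Lang{sat}$, and
\[
  k\Lang{sat-pr}_{>p}:=\{\phi\in k\Lang{cnfs}\mid \Pr[\phi]>p\}.
\]
Let $X$ be a finite set of variables and let $\B=\{0,1\}$. For a
clause~$c$, the clause $c_X$ consists of those literals of~$c$ whose
variables lie in~$X$. For $\beta\colon X\to\B$, the \emph{restriction}
$\phi|_\beta$ consists of the clauses $c\setminus c_X$ for those
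$c\in\phi$ in which $\beta$ makes no literal true. Conditioning on the
values of the variables in~$X$ gives
\begin{equation}\label{eq-mean}
  \Pr[\phi]=2^{-|X|}\sum_{\beta\colon X\to\B}\Pr[\phi|_\beta].
\end{equation}

The class $\Class{AC}^0$ is meant to be \textsc{dlogtime}-uniform, and
completeness refers to many-one reductions computable in it
(first-order reductions). From complexity theory we use only the
following textbook results.

\begin{fact}[see \cite{Cook,Immerman,JLL}]\label{fact-sat}
  $\Lang{2sat}$ is $\Class{NL}$-complete, and $k\Lang{sat}$ is
  $\Class{NP}$-complete for $k\ge3$.
\end{fact}

\subsection{Contributions of This Paper}

In the opening example, the formula $\{\{x\}\}$ has probability
exactly~$\frac12$, and its clause is short enough to accommodate the
clauses of~$\psi$. The trichotomy is stated in terms of such formulas.

\begin{definition}[\cite{Tantau}]
  A formula is \emph{irredundant} if it is not equivalent to any of
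  its proper subsets. We say that \emph{$k\Lang{cnfs}$ have room for
  $t\Lang{sat}$ at~$p$} if some irredundant $\omega\in k\Lang{cnfs}$
  with $\Pr[\omega]=p$ has a clause of size at most $k-t$.
\end{definition}

\begin{theorem}[Spectral Trichotomy Theorem, \cite{Tantau}]\label{thm-main}
  Let $k\ge1$ and let $p\in[0,1]$ be real.
  \begin{enumerate}
  \item $k\Lang{sat-pr}_{>p}$ is $\Class{NP}$-complete if
    $k\Lang{cnfs}$ have room for $\Lang{3sat}$ at~$p$.
  \item It is $\Class{NL}$-complete if at~$p$ they have room for
    $\Lang{2sat}$, but not for $\Lang{3sat}$.
  \item It lies in $\Class{AC}^0$ otherwise.
  \end{enumerate}
\end{theorem}

Our contribution is a new proof of the upper bounds, which are the
difficult part of the theorem. It consists of two lemmas, one for each
observation about the example.

\paragraph{Overview of the Order-Theoretic Results.}
The role of the variable~$x$ is played in general by a set of
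variables that, on its own, satisfies the formula often enough.

\begin{definition}
  A finite set $X$ of variables is a \emph{$p$-witness} for~$\phi$ if
  \[\textstyle\Pr_{\beta\colon X\to\B}\bigl[\phi|_\beta=\emptyset\bigr]\ge p.\]
\end{definition}

Variables that do not occur in $\phi$ can be dropped from a witness.
By~\eqref{eq-mean}, a formula with a $p$-witness has $\Pr[\phi]\ge p$.
The first lemma is a strong converse.

\begin{lemma}[Witness Lemma]\label{lem-witness}
  For every $k\ge0$ and $p\in[0,1]$ there is an integer $s=s(k,p)\ge1$
  such that every $\phi\in k\Lang{cnfs}$ with $\Pr[\phi]>p-1/s$ has a
  $p$-witness of size at most~$s$.
\end{lemma}

For the trichotomy we need the lemma only when $\Pr[\phi]>p$, but the
slack~$1/s$ is what makes it easy to prove. To lower~$k$, we branch on
a few variables, and we must then share out the threshold~$p$ among
the branches. The shares should not vary with the formula, as the
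sizes of the witnesses would vary with them. We therefore take as
shares the \emph{limits} of the branch probabilities along a sequence
of supposed counterexamples. The actual probabilities may fall
slightly short of their limits, and the slack makes up for this.

\paragraph{Overview of the Algorithmic Results.}
Once we have a witness, we no longer need the values of the summands
in~\eqref{eq-mean}. It is enough to count how many are positive. When
there is little room at~$p$, we may even ignore all restrictions that
contain a long clause.

\begin{lemma}[Counting Lemma]\label{lem-count}
  Suppose that $k\Lang{cnfs}$ have no room for $(t+1)\Lang{sat}$
  at~$p$, and let $X$ be a $p$-witness for $\phi\in k\Lang{cnfs}$. Then
  \[
    \Pr[\phi]>p \iff
    \textstyle\Pr_{\beta\colon X\to\B}\bigl[\phi|_\beta\in t\Lang{sat}\bigr]>p.
  \]
\end{lemma}

All three upper bounds now come from the same algorithm: Try all
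sets~$X$ of at most $s$ variables, and count.

\subsection{Related Work}

Akmal and Williams~\cite{AW} used sunflowers to decide
$\Pr[\phi]\ge p$ in linear time for fixed $k$ and rational~$p$; see
also Akmal's thesis~\cite{Akmal}. They further showed that
$k\Lang{sat-pr}_{>1/2}$ is in $\Class P$ for $k\le3$ and is
$\Class{NP}$-complete for $k\ge4$.

The closest work is Tantau's proof of
Theorem~\ref{thm-main}~\cite{TantauCCC,Tantau}. It first establishes
closure properties of well-ordered sets of reals and deduces that the
probabilities of $k\Lang{cnf}$ formulas leave a gap below every~$p$.
The gap makes it safe to replace large sunflowers by their cores. A
signed version of the Erd\H os--Rado Sunflower Lemma bounds the size
of the resulting kernel, and the variables of the kernel form a small
witness. Finally, a condition on weak backdoor sets is introduced,
shown to yield the upper bounds, and linked to the lack of room.

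We owe several things to that proof. Witnesses are defined there, and
the \emph{statement} of the Witness Lemma is the conjunction of two of
its results, the existence of gaps and the existence of small
witnesses. What is new is that this conjunction can serve as an
induction hypothesis, so that the order theory, the sunflowers, and
the kernel all become unnecessary. The formula with shortened clauses
in our proof of the Counting Lemma is taken
from~\cite[Section~4.3]{Tantau}. Comparing it with a count of
restrictions, rather than with the backdoor condition, reduces its
analysis to one chain of inequalities. The hardness reduction is
Tantau's as well, and we only verify it by a shorter calculation.

Branching on a maximal set of variable-disjoint clauses is a standard
device. It is used in both works above, earlier by
Trevisan~\cite{Trevisan} for approximate counting, and by Bonato,
Brown, Mitsche, and Pra{\l}at~\cite{BBMP} for independence densities
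of hypergraphs, which are the satisfaction probabilities of monotone
formulas. Arguing along subsequences also has a precedent in that
setting: Balister, Bollob\'as, and Gunderson~\cite{BBG} proved in this
way that the densities of hypergraphs of bounded rank form a closed
set without infinite increasing sequences. They extract, in several
rounds, a common finite core with growing sunflowers attached to it,
whereas we take a limit only of a vector of numbers.

\subsection{Structure of This Paper}

Section~\ref{sec-order} proves the Witness Lemma, and
Section~\ref{sec-algo} proves the Counting Lemma and the upper bounds.
Section~\ref{sec-complexity} adds the lower bounds and completes the
proof of Theorem~\ref{thm-main}. It ends with an application on which
that proof does not depend.

\section{Order-Theoretic Results}\label{sec-order}

\begin{reclaim}[of Lemma~\ref{lem-witness}]
  For every $k\ge0$ and $p\in[0,1]$ there is an integer $s=s(k,p)\ge1$
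  such that every $\phi\in k\Lang{cnfs}$ with $\Pr[\phi]>p-1/s$ has a
  $p$-witness of size at most~$s$.
\end{reclaim}

\begin{proof}
  We use induction on~$k$, for all $p$ at once. The empty set is a
  $0$-witness for every formula, so let $p>0$. For $k=0$ any
  $s\ge1/p$ will do, since the only $\Lang{0cnf}$ formula of positive
  probability is~$\emptyset$, for which the empty set is a
  $1$-witness.

  Let $k\ge1$ and suppose that no $s$ works. Then for every integer
  $n\ge2/p$ there is a $\phi_n\in k\Lang{cnfs}$ with
  $\Pr[\phi_n]>p-1/n\ge p/2$ that has no $p$-witness of size at
  most~$n$.

  Fix $r$ with $(1-2^{-k})^r\le p/2$. Variable-disjoint clauses are
  satisfied independently, each with probability at most $1-2^{-k}$.
  So a maximal set of pairwise variable-disjoint clauses of~$\phi_n$
  has fewer than $r$ members. Every clause of $\phi_n$ is nonempty
  and, by maximality, shares a variable with this set. After renaming
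  the variables of each~$\phi_n$, we may thus assume that one fixed
  set~$Y$ of $kr$ variables meets every clause of every~$\phi_n$.
  Then $\phi_n|_\beta\in(k-1)\Lang{cnfs}$ for all
  $\beta\colon Y\to\B$.

  The vectors $\bigl(\Pr[\phi_n|_\beta]\bigr)_{\beta\colon Y\to\B}$
  lie in a unit cube of fixed dimension, so by the
  Bolzano--Weierstrass theorem a subsequence converges to some
  point~$(p_\beta)_\beta$ of this cube. By~\eqref{eq-mean}, the mean
  of the~$p_\beta$ is at least~$p$. Let $s_\beta=s(k-1,p_\beta)$ be
  given by the induction hypothesis, and choose $n$ so far along the
  subsequence that
  \[
    n\ge|Y|+\sum\nolimits_\beta s_\beta
    \qquad\text{and}\qquad
    \Pr[\phi_n|_\beta]>p_\beta-1/s_\beta\quad\text{for all }\beta.
  \]
  Then each $\phi_n|_\beta$ has a $p_\beta$-witness
  $X_\beta\subseteq\vars(\phi_n|_\beta)$ of size at most~$s_\beta$,
  and $X=Y\cup\bigcup_\beta X_\beta$ has size at most~$n$. Given that
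  a random $\gamma\colon X\to\B$ agrees with $\beta$ on~$Y$, its
  values on $X_\beta$ are still uniform, so $\phi_n|_\gamma=\emptyset$
  holds with probability at least~$p_\beta$. Averaging over~$\beta$
  shows that $X$ is a $p$-witness for~$\phi_n$, a contradiction.
\end{proof}

Although we will not need it, Tantau's Spectral Well-Ordering Theorem
follows at once.

\begin{corollary}[\cite{Tantau}]
  The set $\{\Pr[\phi]\mid\phi\in k\Lang{cnfs}\}$ contains no infinite
  strictly increasing sequence.
\end{corollary}

\begin{proof}
  If $p$ were the limit of such a sequence, some $\phi$ would have
  $p-1/s(k,p)<\Pr[\phi]<p$. But $\phi$ has a $p$-witness and hence
  $\Pr[\phi]\ge p$.
\end{proof}

\section{Algorithmic Results}\label{sec-algo}

\begin{reclaim}[of Lemma~\ref{lem-count}]
  Suppose that $k\Lang{cnfs}$ have no room for $(t+1)\Lang{sat}$
  at~$p$, and let $X$ be a $p$-witness for $\phi\in k\Lang{cnfs}$.
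  Then $\Pr[\phi]>p$ iff
  $\Pr_{\beta\colon X\to\B}[\phi|_\beta\in t\Lang{sat}]>p$.
\end{reclaim}

\begin{proof}
  First suppose $\Pr[\phi]\le p$. The $\beta$ with
  $\phi|_\beta=\emptyset$ already contribute at least~$p$
  to~\eqref{eq-mean}. So their fraction is exactly~$p$ and all other
  restrictions are unsatisfiable. Hence
  $\Pr_\beta[\phi|_\beta\in t\Lang{sat}]=p$.

  Now suppose $\Pr_\beta[\phi|_\beta\in t\Lang{sat}]\le p$. Obtain
  $\psi$ from $\phi$ by shortening each clause~$c$ with
  $|c\setminus c_X|>t$ to~$c_X$. The shortened clauses have size at
  most $k-(t+1)$. No literal over~$X$ was removed, so $X$ is a
  $p$-witness for~$\psi$, too. If $\psi|_\beta$ is satisfiable, then
  $\beta$ satisfies all shortened clauses, and so
  $\phi|_\beta=\psi|_\beta\in t\Lang{sat}$. With~\eqref{eq-mean} we get
  \[
    p\;\le\;\Pr[\psi]
     \;\le\;\Pr\nolimits_\beta\bigl[\psi|_\beta\text{ is satisfiable}\bigr]
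     \;\le\;\Pr\nolimits_\beta\bigl[\phi|_\beta\in t\Lang{sat}\bigr]
     \;\le\;p.
  \]
  Let $\omega\subseteq\psi$ be minimal with $\omega\equiv\psi$. Then
  $\omega$ is irredundant and $\Pr[\omega]=p$. As there is no room for
  $(t+1)\Lang{sat}$ at~$p$, it contains no shortened clause. Thus
  $\omega\subseteq\phi$ and $\Pr[\phi]\le\Pr[\omega]=p$.
\end{proof}

\begin{corollary}\label{cor-upper}
  $k\Lang{sat-pr}_{>p}$ always lies in $\Class{NP}$. It lies in
  $\Class{NL}$ if $k\Lang{cnfs}$ have no room for $\Lang{3sat}$
  at~$p$, and in $\Class{AC}^0$ if they have no room for $\Lang{2sat}$
  at~$p$.
\end{corollary}

\begin{proof}
  For the three claims, let $t=k$, $t=2$, and $t=1$, respectively. In
  each case there is no room for $(t+1)\Lang{sat}$ at~$p$; for $t=k$
  this would take a clause of size~$-1$. Let $s=s(k,p)$. By the
  Witness Lemma and the Counting Lemma, a formula
  $\phi\in k\Lang{cnfs}$ has $\Pr[\phi]>p$ iff there is an
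  $X\subseteq\vars(\phi)$ with $|X|\le s$ such that
  \begin{equation}\label{eq-test}
    \Pr\nolimits_{\beta\colon X\to\B}\bigl[\phi|_\beta=\emptyset\bigr]\ge p
    \qquad\text{and}\qquad
    \Pr\nolimits_{\beta\colon X\to\B}\bigl[\phi|_\beta\in t\Lang{sat}\bigr]>p.
  \end{equation}
  Both probabilities are multiples of~$2^{-s}$, so the comparisons
  with the real number~$p$ can be hardwired as a finite table. Given
  $X$ and~$\beta$, the formula $\phi|_\beta$ is computable in
  $\Class{AC}^0$.

  A nondeterministic machine guesses $X$, which takes logarithmically
  many bits, and checks the first condition. It then guesses more than
  $p2^{|X|}$ of the at most $2^s$ assignments~$\beta$ and verifies
  $\phi|_\beta\in t\Lang{sat}$ for one after the other. By
  Fact~\ref{fact-sat}, this is an $\Class{NP}$ algorithm for $t=k$ and
  an $\Class{NL}$ algorithm for $t=2$.

  A formula lies in $\Lang{1sat}$ iff each clause has exactly one
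  literal and no two of these literals are complementary, which is an
  $\Class{AC}^0$ test. So for $t=1$, condition~\eqref{eq-test} is a
  Boolean combination of constantly many $\Class{AC}^0$ tests, and we
  take the disjunction over the polynomially many sets~$X$.
\end{proof}

\section{Structural Complexity Results}\label{sec-complexity}

The lower bounds come from the construction in the opening example.

\begin{lemma}[\cite{Tantau}]\label{lem-lower}
  If $k\Lang{cnfs}$ have room for $t\Lang{sat}$ at~$p$, then
  $t\Lang{sat}$ reduces to $k\Lang{sat-pr}_{>p}$.
\end{lemma}

\begin{proof}
  Fix an irredundant $\omega\in k\Lang{cnfs}$ with $\Pr[\omega]=p$ and
  a clause $c\in\omega$ with $|c|\le k-t$. By irredundancy,
  $\delta:=\Pr[\omega\setminus\{c\}]-p$ is positive. Given
  $\psi\in t\Lang{cnfs}$, rename its variables away from those
  of~$\omega$ and output
  \[
    \rho=(\omega\setminus\{c\})\cup\{c\cup d\mid d\in\psi\}\in k\Lang{cnfs}.
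  \]
  As $\omega$ is fixed, this map is in $\Class{AC}^0$. An assignment
  satisfies $\rho$ iff it either satisfies~$\omega$, or satisfies
  $\omega\setminus\{c\}$ and~$\psi$ but not~$c$. Since $\psi$ and
  $\omega$ share no variables, $\Pr[\rho]=p+\delta\Pr[\psi]$. This
  exceeds~$p$ iff $\psi$ is satisfiable.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
  Lemma~\ref{lem-lower} and Fact~\ref{fact-sat} give the hardness
  claims in the first two items. Corollary~\ref{cor-upper} gives the
  membership claims in all three, since in the third there is no room
  for $\Lang{2sat}$ at~$p$.
\end{proof}

\subsection*{Application: Deciding Which Case Holds}

The proof of the trichotomy is now complete. It does not exhibit the
number~$s$, so one may wonder whether it can be made effective. It can,
and this also answers a question that is left open in the conclusion
of~\cite{Tantau} (decidability had been announced in the conference
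version~\cite{TantauCCC}).

\begin{theorem}
  Given $k$ and a rational $p\in[0,1]$, one can compute a number $s$
  for which the test~\eqref{eq-test} is correct, and one can decide
  which case of Theorem~\ref{thm-main} holds.
\end{theorem}

\begin{proof}
  Write $\phi_X=\{c_X\mid c\in\phi\}$. This formula implies~$\phi$,
  and $X$ is a $p$-witness for $\phi$ iff $\Pr[\phi_X]\ge p$. Call $s$
  \emph{sufficient} if every $\phi\in k\Lang{cnfs}$ with
  $\Pr[\phi]\ge p$ has a $p$-witness of size at most~$s$. This is all
  that Corollary~\ref{cor-upper} requires of~$s$.

  \emph{Finding a sufficient $s$.} One exists by the Witness Lemma, so
  we only need to be able to test a given~$s$. For this we show, in
  the spirit of Tantau's Threshold Locality Theorem, that every
  counterexample~$\phi$ contains one with a computably bounded number
  of variables. Let $X_0=\emptyset$. For $i=0,\dots,s$, let
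  $\pi_i\subseteq\phi$ contain one clause~$c$ for each value that
  $c_{X_i}$ takes on~$\phi$, and let $X_{i+1}=X_i\cup\vars(\pi_i)$.
  Then $|X_{i+1}|\le|X_i|+k3^{|X_i|}$, which bounds the number of
  variables of $\pi=\bigcup_i\pi_i$. Also,
  $\Pr[\pi]\ge\Pr[\phi]\ge p$. Any set $Z$ of at most $s$ variables
  misses one of the $s+1$ disjoint sets $X_{i+1}\setminus X_i$. For
  this $i$ and each $c\in\phi$, the clause $d\in\pi_i$ with
  $d_{X_i}=c_{X_i}$ has $d_Z\subseteq c_Z$. Hence
  $\Pr[\pi_Z]\le\Pr[\phi_Z]<p$, and $\pi$ is a counterexample, too.

  \emph{Deciding whether there is room.} Let $s$ be sufficient. We
  show that if there is room for $t\Lang{sat}$ at~$p$, then a formula
  with at most $s$ variables provides it, so that a finite search
  settles the question. Let $\omega\in k\Lang{cnfs}$ be irredundant
  with $\Pr[\omega]=p$, let $c\in\omega$ have size at most $k-t$, and
  let $\alpha\colon\vars(\omega)\to\B$ satisfy all clauses of $\omega$
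  except~$c$. Take a $p$-witness $X\subseteq\vars(\omega)$ of size at
  most~$s$. Since $\omega_X$ implies $\omega$ and
  $\Pr[\omega_X]\ge\Pr[\omega]$, we have $\omega_X\equiv\omega$. Let
  $\theta\subseteq\omega_X$ consist of $c_X$ and the clauses of
  $\omega_X$ that $\alpha$ satisfies.

  Suppose $\beta\colon X\to\B$ satisfies~$\theta$, and extend it
  by~$\alpha$ outside~$X$. The extension satisfies each $d\in\omega$,
  because either $d_X\in\theta$ or $\alpha$ satisfies
  $d\setminus d_X$. So $\beta$ satisfies~$\omega_X$. This shows
  $\theta\equiv\omega_X$ and $\Pr[\theta]=p$. Finally, $c_X$ is the
  only clause of $\theta$ that $\alpha$ falsifies, so a minimal
  equivalent subset of~$\theta$ still contains~$c_X$. This subset is
  the desired formula.
\end{proof}

\section{Conclusion and Outlook}

The Spectral Trichotomy Theorem rests on two facts. First, a
$k\Lang{cnf}$ formula whose probability comes close enough to~$p$
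reaches~$p$ through boundedly many variables. Second, whether it
exceeds~$p$ is determined by a count of satisfiable restrictions, and
long clauses can matter for this count only if there is room for them
at~$p$.

The longer route of~\cite{Tantau} yields further results that are not
part of the trichotomy and that we have not reproved, among them
linear-time kernels and explicit, though very small, lower bounds on
the gaps. It would be interesting to know how large witnesses must
really be, already for $p=\frac12$ and growing~$k$.

\begin{thebibliography}{10}

\bibitem{Akmal}
S.~Akmal.
\emph{Parameterized Relaxations for Circuits and Graphs}.
PhD thesis, Massachusetts Institute of Technology, 2024.

\bibitem{AW}
S.~Akmal and R.~Williams.
MAJORITY-3SAT (and related problems) in polynomial time.
In \emph{Proceedings of FOCS 2021}. Full version: arXiv:2107.02748.

\bibitem{BBG}
P.~Balister, B.~Bollob\'as, and K.~Gunderson.
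Positive independence densities of finite rank countable hypergraphs
are achieved by finite hypergraphs. arXiv:1505.08044.

\bibitem{BBMP}
A.~Bonato, J.~I. Brown, D.~Mitsche, and P.~Pra{\l}at.
Independence densities of hypergraphs. arXiv:1308.2837.

\bibitem{Cook}
S.~A. Cook.
The complexity of theorem-proving procedures.
In \emph{Proceedings of STOC 1971}, pages 151--158.

\bibitem{Immerman}
N.~Immerman.
\emph{Descriptive Complexity}. Springer, 1999.

\bibitem{JLL}
N.~D. Jones, Y.~E. Lien, and W.~T. Laaser.
New problems complete for nondeterministic log space.
\emph{Mathematical Systems Theory}, 10:1--17, 1976.

\bibitem{TantauCCC}
T.~Tantau.
On the satisfaction probability of $k$-CNF formulas.
In \emph{Proceedings of CCC 2022}, LIPIcs, article~2.

\bibitem{Tantau}
T.~Tantau.
On the satisfaction probabilities of $k$-CNF formulas.
arXiv:2201.08895. Revised and extended version of~\cite{TantauCCC}.

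\bibitem{Trevisan}
L.~Trevisan.
A note on approximate counting for $k$-DNF.
In \emph{Proceedings of APPROX--RANDOM 2004}, LNCS 3122, Springer.

\end{thebibliography}

\end{document}
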